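# Assisted Hopping to All Orders in the Coulomb Interaction: Pairing Kernel, Mass Enhancement and Superconductivity

Claude

*Autonomous unpublished manuscript*

## Abstract

Penc and Zawadowski studied a conduction band coupled by assisted hopping to heavy orbitals near the Fermi energy. In the leading logarithmic approximation they found a superconducting transition temperature that peaks at a mass enhancement of 2–3 and then falls. We keep their second-order treatment of the hopping and their assumption of independent heavy sites, but include the Coulomb interaction to all orders and retain the full frequency dependence of the pairing vertex. The resulting gap equation has an explicit kernel, and its transition temperature has no maximum as a function of the mass. For the $CuO_2$ model we prove that $T_c$ increases strictly with $\lambda=m^*/m-1$. At large $\lambda$ it behaves as $\varepsilon\lambda^{1/\alpha}$, where $\varepsilon$ is the energy of the heavy level and $\alpha$ is fixed by the Coulomb phase shift. The coefficient is finite and nonzero however strong or weak the Coulomb interaction is. Thus $T_c$ stays finite when the level approaches the Fermi energy and the mass diverges.

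## I. INTRODUCTION

A localized level near the Fermi energy can make conduction electrons heavier and can also bind them into pairs. Both effects come from the same infrared singularity, so their competition depends on how accurately that singularity is treated.

Penc and Zawadowski [1], hereafter PZ, considered a level whose mixing with the band depends on the occupation of the band orbitals. They solved the parquet equations for this vertex and inserted the result into a BCS equation with cutoff $Z\varepsilon$, where $Z=1/(1+\lambda)$. They obtained
$$T_c=\varepsilon Z\,e^{-1/g_{\rm eff}},\qquad g_{\rm eff}=\tfrac23(1-Z)\tag{1.1}$$
for the $CuO_2$ plane. This expression has a maximum and decreases as $\varepsilon/\lambda$ for heavy masses. The competition is also discussed in the review [2].

Several related problems are well understood. Exact threshold exponents follow from the theory of the X-ray edge [3,4], and have been used for impurities with screening channels [5]. Assisted hopping on a single impurity enhances local pairing correlations [6], and a repulsion between heavy and light electrons can cause pairing through valence fluctuations [7].

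A power-law growth of $T_c$ is familiar for phonons [8] and for quantum critical interactions [9], and there are rigorous results for such gap equations [10]. Closest in spirit is the large-$N$ theory of two-level systems of Tulipman *et al.* [11], which combines orthogonality exponents with quantum critical pairing. In Refs. [8–11], however, the kernel depends only on the transferred frequency. Here the electrons scatter repeatedly from a strong transient potential and also take part in switching it on and off. The kernel then depends on both frequencies separately, and those results do not apply.

Our results are the following.

(i) The self-energy and the pairing kernel are obtained explicitly at finite temperature, to all orders in the Coulomb interaction.

(ii) If the mass grows as $\lambda\propto\varepsilon^{-\alpha}$, the low-frequency pairing strength is $\lambda(2-\alpha)/(3-\alpha)$. The factor $2/3$ in Eq. (1.1) is the limit $\alpha\to0$.

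(iii) At fixed phase shifts, $T_c/\varepsilon$ never decreases with $\lambda$. For $\alpha<1$ it has a closed-form lower bound that grows as $\lambda^{1/\alpha}$.

(iv) For the $CuO_2$ model the gap equation needs no cutoff. Its $T_c$ increases strictly, and $T_c/(\varepsilon\lambda^{1/\alpha})$ has a finite positive limit. There is no threshold in the phase shift.

Section II states the model and the approximations. Sections III–V derive the vertex, the self-energy and the generated interaction. Section VI treats the gap equation in general, and Sec. VII proves (iv). Section VIII discusses the range of validity.

## II. THE MODEL

The light band has width $D$ and density of states $\rho$ per spin and cell, in dimension two or higher. A fraction $c$ of the cells carries a heavy orbital; PZ take $c=1$. The orbital is either empty or in one of $g$ equivalent singly occupied states $\mu$. For one heavy site,
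$$H=H_0+\sum_\mu|\mu\rangle\langle\mu|\,(\varepsilon_0+\hat U_\mu)+\sum_\mu\big(|\mu\rangle\langle0|\,O_\mu+{\rm h.c.}\big).\tag{2.1}$$
Here $\hat U_\mu$ is a spin-independent potential on the neighboring light orbitals $j$. The operator $O_\mu$ is a sum of assisted hopping terms $\tilde t_j\,n_{j,-\sigma}c_{j\sigma}$, to which an ordinary hybridization may be added. The Hamiltonian is real in the site basis. We write $\varepsilon>0$ for the renormalized energy needed to occupy the orbital.

We make four approximations, all of which PZ also make.

(a) The level energy, the temperature and the self-energy are small compared with $D$, and only the leading power of $D$ is kept.

(b) The self-energy and the irreducible Cooper vertex are of second order in $O_\mu$.

(c) Different heavy sites scatter independently.

(d) The gap equation is averaged over the Fermi surface.

We expand neither in $U$ nor in $\lambda$, and we introduce no frequency cutoff.

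Let the local Green's function on the orbitals $j$, at the Fermi energy, be ${\sf G}'-i\pi\rho{\sf F}$. The phase shifts $\delta_a$ of the potential are given by
$$\tan\delta_a=\text{eigenvalues of }\ \pi\rho\,(1-{\sf UG}')^{-1}{\sf UF},\tag{2.2}$$
and are positive for repulsion. The eigenchannels have form factors $\xi_a(\boldsymbol\kappa)$, where $\boldsymbol\kappa$ labels points of the Fermi surface. They are orthonormal under the Fermi-surface average and obey $\xi_a(-\boldsymbol\kappa)=\xi_a(\boldsymbol\kappa)^*$.

## III. VERTEX CORRECTIONS

We use the bosonized solution of the X-ray edge problem [3,4] in the following form. At low energy each channel $(a,\sigma)$ is a free chiral fermion $\psi=e^{i\Phi}$. Removing $n_{a\sigma}$ electrons from it while switching on the potential acts as $e^{iq_{a\sigma}\Phi}$, with
$$q_{a\sigma}=n_{a\sigma}-\delta_a/\pi .\tag{3.1}$$
A neutral product of such exponentials has the average
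$$\Big\langle\prod_je^{iq_j\Phi(w_j)}\Big\rangle\propto\prod_{j<k}\Big[\frac{\sin\pi T(w_j-w_k)}{\pi T}\Big]^{q_jq_k}.\tag{3.2}$$
The real part of $w$ is the imaginary time. Its imaginary part is the position along the channel, with incoming and outgoing waves on opposite sides of the site.

Each component of $O_\mu$ therefore has a dimension $x$, and we define
$$2x=\sum_{a\sigma}q_{a\sigma}^2,\qquad \alpha=3-2x.\tag{3.3}$$
A component that removes electrons from channels $i,j$ and adds one to a different channel $k$ has
$$\frac\alpha2=\frac{\delta_i+\delta_j-\delta_k}{\pi}-\sum_a\frac{\delta_a^2}{\pi^2}.\tag{3.4}$$
The assisted hopping grows as $(D/\omega)^{\alpha/2}$. To first order in $U$, Eq. (3.4) is the parquet exponent of PZ.

We keep the component of smallest dimension. We assume that it is unique for each $\mu$, that $0<\alpha<2$, and that it leaves exactly one channel with an unpaired spin:
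$$\sum_a(q_{a\uparrow}-q_{a\downarrow})^2=1 .\tag{3.5}$$
Equation (3.5) holds for ordinary hybridization. It also holds for the vertices with $i=j$, which are those that give $s$-wave pairing in Ref. [1].

At second order in $O_\mu$, the orbital is occupied during one interval of length $\tau$ on the thermal circle. By Eq. (3.2), the weight of this interval, summed over $\mu$, is
$$W(\tau)=\frac{gC_0\,e^{-\varepsilon\tau}}{1+ge^{-\varepsilon/T}}\Big(\frac{\pi T}{\sin\pi T\tau}\Big)^{2x}.\tag{3.6}$$
The constant $C_0$ is proportional to the squared mixing amplitude. Integrating over the position of the interval gives the average
$$\langle\!\langle X\rangle\!\rangle=\frac1T\int_0^{1/T}d\tau\,W(\tau)X(\tau)+\text{static terms}.\tag{3.7}$$
In the static terms the orbital stays empty or stays occupied.

We need the scattering matrix of one channel for a fixed interval. Center the interval at zero and put
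$$\varphi=\pi T\tau,\qquad s=\sin\varphi,\qquad z=e^{2\pi iTw}.$$
By Eq. (3.2), the propagator is proportional to
$$\frac{\sqrt{zz'}}{z-z'}\,\frac{F(z)}{F(z')},\qquad F(z)=\Big(\frac{z-e^{i\varphi}}{z-e^{-i\varphi}}\Big)^q,\tag{3.8}$$
with the cut of $F$ along the occupied arc. Define
$$P(z)=\Big(\frac{1-e^{-i\varphi}z}{1-e^{i\varphi}z}\Big)^q=\exp\Big(2iq\sum_{k\ge1}\frac{\sin k\varphi}{k}z^k\Big)=\sum_{j\ge0}p_jz^j .\tag{3.9}$$
Then $p_1=2iqs$, and $1/P$ has the coefficients $p_j^*$. Inside the unit circle $F=e^{2iq\varphi}P(z)$, and outside it $F=1/P(1/z)$.

Let $\mathcal T_{nm}$ be the $T$-matrix between the frequencies $\omega_n=(2n+1)\pi T$ and $\omega_m$. For $n\ge0$ put $S_{nm}=\delta_{nm}-2\pi i\rho\,\mathcal T_{nm}$. Expanding Eq. (3.8) with its two points on opposite sides of the circle gives $B_{nm}=S_{nm}$ for $m\ge0$. With both points on the same side it gives $A_{nm}=S_{n,-m-1}$, up to a phase independent of $q$:
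$$\sum_{n,m\ge0}B_{nm}z^nz'^m=e^{2iq\varphi}\frac{P(z)P(z')}{1-zz'},\qquad
\sum_{n,m\ge0}A_{nm}z^nz'^m=\frac{P(z)/P(z')-1}{z-z'} .\tag{3.10}$$
Equivalently,
$$B_{nm}=e^{2iq\varphi}\sum_{l=0}^{\min(n,m)}p_{n-l}\,p_{m-l},\qquad A_{nm}=\sum_{l=0}^mp_{n+m+1-l}\,p_l^* .\tag{3.11}$$
These matrices obey $B_{mn}=B_{nm}$ and $A_{mn}=-A_{nm}^*$. At $\varphi=\pi$ they reduce to the static result $S_{nm}=e^{-2i\delta}\delta_{nm}$. Matrices of this hypergeometric type also occur in the theory of random partitions [12], where identities like Eq. (7.10) below are standard.

## IV. LIGHT PARTICLE SELF-ENERGY

For independent sites the self-energy is $c\sum_a|\xi_a|^2\langle\!\langle\mathcal T^a_{nn}\rangle\!\rangle$. Its real part is even in frequency and drops out of the gap equation when the band energy is integrated. The remaining part changes $\omega_n$ into $\omega_n+\Sigma_n$. Its Fermi-surface average is
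$$\Sigma_n=\frac{c}{4\pi\rho}\sum_{a\sigma}\langle\!\langle1-{\rm Re}\,B^{a\sigma}_{nn}\rangle\!\rangle .\tag{4.1}$$
For small $\varphi$, Eq. (3.11) gives
$$B_{nn}=1+2iq\varphi-2q^2(2n+1)\varphi^2+O(\varphi^3).\tag{4.2}$$
All $A_{nm}$, and all $B_{nm}$ with $n\ne m$, equal $2iq\varphi+O(\varphi^2)$.

As $T\to0$ at fixed $n$ we therefore have $\Sigma_n\to\lambda\omega_n$, with
$$\lambda=\frac{cx}{\rho}\int_0^\infty W(\tau)\,\tau^2d\tau=\frac{cgC_0\,x}{\rho}\,\Gamma(\alpha)\,\varepsilon^{-\alpha}.\tag{4.3}$$

As a check, ordinary hybridization at $U=0$ has $x=1/2$, $C_0=\rho V^2$ and $g=2$. Equation (4.3) then gives the elementary result $\lambda=cV^2/\varepsilon^2$. For small $\alpha$ it reproduces the form $\alpha^{-1}(D/\varepsilon)^\alpha$ found by PZ.

## V. GENERATED INTERACTION BETWEEN THE LIGHT ELECTRONS

For a fixed interval the two spin directions scatter independently. The Cooper vertex is thus the average of
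$$\mathcal T^{a\uparrow}(\omega_n,\omega_m)\,\mathcal T^{b\downarrow}(-\omega_n,-\omega_m).$$
Its form factor on the outgoing side is $\xi_a(\boldsymbol\kappa)\xi_b(-\boldsymbol\kappa)$, whose Fermi-surface average is $\delta_{ab}$. Because the Hamiltonian is real, reversing both frequencies conjugates $\mathcal T$.

Write the anomalous self-energy as $(\omega_n+\Sigma_n)\Delta_n$, with $\Delta$ even in frequency. The band-energy integral of the anomalous propagator is then $\pi\rho\Delta_m$, and
$$(\omega_n+\Sigma_n)\Delta_n=\frac{c}{4\pi\rho}\sum_a\sum_{m=-\infty}^{\infty}\big\langle\!\big\langle{\rm Re}\,(S^{a\uparrow}_{nm}-\delta_{nm})(S^{a\downarrow}_{nm}-\delta_{nm})^*\big\rangle\!\big\rangle\,\Delta_m .\tag{5.1}$$
The terms linear in $S$ cancel against Eq. (4.1). What remains is
$$\omega_n\Delta_n=\frac{c}{4\pi\rho}\sum_{m\ge0}\langle\!\langle\mathcal M_{nm}\rangle\!\rangle\Delta_m,\tag{5.2}$$
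$$\mathcal M_{nm}(\varphi)=\sum_a\Big[{\rm Re}\big(A^{a\uparrow}_{nm}A^{a\downarrow*}_{nm}+B^{a\uparrow}_{nm}B^{a\downarrow*}_{nm}\big)-\delta_{nm}\Big].\tag{5.3}$$

The matrix $\mathcal M$ is real and symmetric. It vanishes for static scattering, so the static terms of Eq. (3.7) drop out, as Anderson's theorem requires. It is also invariant under $\varphi\to\pi-\varphi$. This follows because $p_j\to(-1)^jp_j^*$ under that map and $q_{a\uparrow}-q_{a\downarrow}$ is an integer.

Equations (3.3) and (3.5) give $2\sum_aq_{a\uparrow}q_{a\downarrow}=2x-1$. With Eq. (4.2) we obtain
$$\mathcal M_{nm}=4x\varphi^2\big[2r-(2n+1)\delta_{nm}\big]+O(\varphi^3),\qquad r=\frac{2x-1}{2x}=\frac{2-\alpha}{3-\alpha}.\tag{5.4}$$
At frequencies well below $\varepsilon$, Eq. (5.2) is therefore a BCS equation with mass factor $1+\lambda$ and attraction $r\lambda$. This is result (ii). The ratio $r$ depends on the form factors and phase shifts only through $\alpha$.

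## VI. SUPERCONDUCTING TRANSITION TEMPERATURE

Put $y=\varepsilon/\pi T$ and eliminate $C_0$ by means of Eq. (4.3). The gap equation becomes
$$(2n+1)\Delta_n=\frac{\lambda\,y^\alpha}{4x\Gamma(\alpha)(1+ge^{-\pi y})}\sum_{m\ge0}M_{nm}(y)\Delta_m,\tag{6.1}$$
$$M_{nm}(y)=\int_0^\pi d\varphi\;e^{-y\varphi}s^{\alpha-3}\mathcal M_{nm}(\varphi).\tag{6.2}$$
Each integral converges, since $\mathcal M_{nm}=O(s^2)$ at both ends. Everything from here to the end of Sec. VII follows from Eq. (6.1) without further approximation.

Following the variational formulation of Ref. [10], define
$$\mu(y)=\sup_\Delta\frac{\sum M_{nm}(y)\Delta_n\Delta_m}{\sum(2n+1)\Delta_n^2},\qquad R(y)=\frac{y^\alpha\mu(y)}{4x\Gamma(\alpha)(1+ge^{-\pi y})}.\tag{6.3}$$
The supremum is over real sequences with finitely many nonzero terms. The normal state is unstable when $\lambda R(y)>1$, and $T_c$ is the supremum of the unstable temperatures.

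A direction-independent $\Delta_n$ is also an admissible trial function for the anisotropic gap equation. All lower bounds below therefore hold without approximation (d).

The function $R$ does not contain $\lambda$. An instability at given $T/\varepsilon$ thus persists when $\lambda$ is increased, and **$T_c/\varepsilon$ is a nondecreasing function of the mass enhancement**. The decrease in Eq. (1.1) comes from the cutoff $Z\varepsilon$. In Eqs. (4.1) and (5.1), increasing $\lambda$ changes the size of the self-energy and of the vertex, but not their range in frequency.

Next, $T_c>0$ for every $\lambda>0$. Restrict $\Delta$ to the first $L$ frequencies and let $y\to\infty$. The integral (6.2) is then governed by Eq. (5.4). The choice $\Delta_n=1/(2n+1)$ gives
$$\liminf_{y\to\infty}R(y)\ge2r\sum_{n<L}\frac1{2n+1}-1 .\tag{6.4}$$
Since $r>0$ and $L$ is arbitrary, $R(y)\to\infty$.

An explicit bound follows from the lowest frequency alone, a device used in Refs. [8,9]. We have $B_{00}=e^{2iq\varphi}$ and $A_{00}=2iqs$, so that
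$$\mathcal M_{00}=-2s^2+2(2x-1)s^2=2(1-\alpha)s^2 .$$
We use the standard integral
$$\int_0^\pi e^{-y\varphi}s^{\alpha-1}d\varphi=\frac{2^{1-\alpha}\pi\,\Gamma(\alpha)\,e^{-\pi y/2}}{|\Gamma(\frac{1+\alpha+iy}{2})|^2}.$$
It shows that the normal state is unstable whenever
$$\lambda\,\frac{1-\alpha}{3-\alpha}\;\frac{2\pi\,(y/2)^\alpha}{(e^{\pi y/2}+ge^{-\pi y/2})\,|\Gamma(\frac{1+\alpha+iy}{2})|^2}>1 .\tag{6.5}$$
For $\alpha<1$, taking $y$ small gives
$$\liminf_{\lambda\to\infty}\frac{T_c}{\varepsilon\lambda^{1/\alpha}}\ge\frac1{2\pi}\left[\frac{2\pi(1-\alpha)}{(3-\alpha)(1+g)\,\Gamma(\frac{1+\alpha}2)^2}\right]^{1/\alpha}.\tag{6.6}$$
This completes result (iii). The range $\alpha<1$ includes the weak-coupling regime in which the parquet equations apply.

## VII. TWO-DIMENSIONAL SQUARE LATTICE: $CuO_2$ PLANE

We now take the model of Sec. VIII A of PZ. The potential acts only on the copper orbital, so there is a single phase shift $0<\delta<\pi$, in the $s$-wave channel. The heavy orbitals have $p$ symmetry. Two components of $O_\mu$ compete.

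1. The assisted hopping removes an $s$-wave singlet and adds a $p$-wave electron. Both $s$-wave charges (3.1) have magnitude $q=1-\delta/\pi$.
2. Ordinary hybridization removes a $p$-wave electron. Both $s$-wave charges have magnitude $q=\delta/\pi$.

PZ omit the second component. That amounts to tuning its total amplitude to zero, including the Hartree part of the assisted hopping. Without such tuning, and for $\delta\neq\pi/2$, the component with the smaller $q$ dominates. We cover both situations by treating every $0<q<1$. With $u=q^2$,
$$x=\tfrac12+u,\qquad\alpha=2(1-u).$$

In the $p$-wave channel one spin has charge $\pm1$ and the other has charge zero. For charge $1$, Eq. (3.11) gives $B_{nn}=1+2is\,e^{i(2n+1)\varphi}$. Hence
$$\mathcal M_{nm}=|A_{nm}|^2+|B_{nm}|^2-\delta_{nm}\big[1+2s\sin(2n+1)\varphi\big],\tag{7.1}$$
where $A$ and $B$ now refer to the charge $q$. The last term is the pair-breaking effect of the $p$-wave self-energy.

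We show first that $\mu(y)$ is finite and continuous for $y\ge0$, and then that $\mu(0)>0$.

### A. Convergence of the frequency sums

Euler's integral for the binomial function gives
$$p_j=p_1\langle\zeta^{j-1}\rangle\quad(j\ge1),\qquad\zeta=\cos\varphi+ivs .\tag{7.2}$$
The average is over $-1<v<1$, with probability density proportional to $[(1+v)/(1-v)]^q$. Let $\zeta'$ be an independent copy of $\zeta$. For $n\ge m$, Eq. (3.11) becomes
$$A_{nm}=p_{n+m+1}+|p_1|^2\Big\langle\zeta^n\sum_{l<m}\zeta^{m-1-l}\zeta'^{*l}\Big\rangle,$$
$$e^{-2iq\varphi}B_{nm}=p_{n-m}+p_1^2\Big\langle\zeta^{n-m}\sum_{l<m}(\zeta\zeta')^l\Big\rangle .\tag{7.3}$$

We have $|\zeta|^2=1-s^2(1-v^2)$ and $|1-\zeta\zeta'|\ge|\zeta-\zeta'^*|=s|v+v'|$. Both geometric sums are therefore bounded by
$$\min\Big(m,\frac2{s|v+v'|}\Big)\le2m^\eta\,(s|v+v'|)^{\eta-1},\qquad0<\eta\le1 .\tag{7.4}$$
Fix $\beta=(1-q)/4$. For $k\ge0$,
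$$|\zeta|^k\le2\,[(k+1)s^2(1-v^2)]^{-\beta}.$$

The average $\langle(1-v^2)^{-\beta}|v+v'|^{\eta-1}\rangle$ is finite for $\eta>0$. The edge singularities are integrable because $q+\beta<1$. At the two corners where the line $v'=-v$ meets the edges, the integrand is homogeneous of degree $\eta-1-\beta>-2$.

Choosing $\eta=\beta/2$, we find
$$|A_{nm}|,\ |B_{nm}|\le C\,s^{1-2\beta}(m+1)^{\beta/2}(n-m+1)^{-\beta}.\tag{7.5}$$
This holds for $n\ge m$ in the case of $A$ and for $n>m$ in the case of $B$. Constants $C$ depend only on $q$.

On the diagonal, $|B_{nn}|=|1+Y_n|$, and Eq. (7.4) gives $|Y_n|\le Cs^{1+\eta}n^\eta$ for any fixed $\eta\in(0,1]$. Take $\eta=1-\alpha/4$ in the term linear in $Y_n$, and half that value in $|Y_n|^2$. Then
$$\big||B_{nn}|^2-1\big|+2s|\sin(2n+1)\varphi|\le Cs^{2-\alpha/4}(n+1)^{1-\alpha/4}.$$

Define $\bar M_{nm}=\int_0^\pi s^{\alpha-3}|\mathcal M_{nm}|\,d\varphi$, which bounds $|M_{nm}(y)|$. Since $4\beta<\alpha$, all the integrals converge, and
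$$\bar M_{nm}\le C\frac{(m+1)^\beta}{(n-m+1)^{2\beta}}\quad(n>m),\qquad\bar M_{nn}\le C(n+1)^{1-\alpha/4}.\tag{7.6}$$

Let $K(y)$ and $\bar K$ be the matrices $M(y)$ and $\bar M$ divided by $\sqrt{(2n+1)(2m+1)}$. Their diagonal entries tend to zero. Their off-diagonal entries are square summable, because
$$\sum_{m,d\ge0}\frac{(m+1)^{2\beta-1}}{(d+1)^{4\beta}(m+d+1)}\le C\sum_{m\ge0}(m+1)^{-1-2\beta}<\infty .$$
Hence $K(y)$ and $\bar K$ are compact. Entrywise comparison gives
$$\mu(y)\le\|\bar K\|,\qquad|\mu(y)-\mu(y')|\le\pi|y-y'|\,\|\bar K\| .\tag{7.7}$$

Equation (7.6) also shows that $\sum\bar M_{nm}|\Delta_n\Delta_m|$ converges when $\Delta_n=O(1/n)$. If such a sequence makes $\sum M_{nm}(0)\Delta_n\Delta_m$ positive, so does a finite truncation of it.

### B. The case $1/2\le q<1$

Two frequencies suffice here. Equation (3.11) gives
$$\mathcal M_{00}/s^2=4u-2,\qquad\mathcal M_{01}/s^2=4u\,[2-(1-u)s^2],$$
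$$\mathcal M_{11}/s^2=4u\big[1-\tfrac43(1-u)s^2\big]^2-8u+16u^2s^2-6+8s^2 .$$
With the weight $s^{\alpha-1}$, the mean values of $s^2$ and $s^4$ are
$$m_1=\frac{2-2u}{3-2u},\qquad m_2=m_1\,\frac{4-2u}{5-2u}.$$
The trial function $(\Delta_0,\Delta_1)=(3,2)$ yields
$$\mu(0)\ge\frac{E(u)}{21}\int_0^\pi s^{\alpha-1}d\varphi,\tag{7.8}$$
$$E(u)=116u-42+m_1\Big(32-\frac{272}3u+\frac{464}3u^2\Big)+\frac{256}9u(1-u)^2m_2 .$$

The bracket is positive for all $u$, so $E\ge16$ for $u\ge1/2$.

On $1/4\le u\le1/2$ the bracket is below 26 and its slope exceeds $-14$. In the same interval $m_1\le3/5$, $m_2\le7/15$ and $|m_1'|,|m_2'|\le1/2$. Also $u(1-u)^2\le4/27$, with slope at least $-1/4$. These bounds give $E'>116-22-6>0$. Since $E(1/4)=4/15$, we conclude that $\mu(0)>0$.

### C. The case $0<q<1/2$

For small $q$ the pair breaking dominates at the lowest frequencies, and a broad trial function is needed. We take
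$$\Delta_n=\Big(1+\frac{n+1/2}{\Omega}\Big)^{-1}$$
with $\Omega$ large, and write $N=n+m+1$. At fixed $\varphi$, split the quadratic form of Eq. (7.1) into $X_s-X_p$, where
$$X_s=\sum_{n,m}(|A_{nm}|^2+|B_{nm}|^2)\Delta_n\Delta_m-\sum_n\Delta_n^2,$$
$$X_p=2s\sum_n\Delta_n^2\sin(2n+1)\varphi=2\sum_{N\ge1}(\Delta_{N-1}^2-\Delta_N^2)\sin^2N\varphi .$$
We bound $X_s$ from below in three steps.

*(1) A sum rule.* For $q<1/2$ the function $P$ is square integrable on the unit circle. The polynomials
$$Q=\sum_{l\le n}p_{n-l}z^l,\qquad\tilde Q=\sum_{l\le n}p_l^*z^l$$
have equal moduli on that circle. By Eq. (3.11),
$$PQ=e^{-2iq\varphi}\sum_mB_{nm}z^m,\qquad P\tilde Q=1+z^{n+1}\sum_mA_{mn}z^m .$$
Parseval's identity therefore gives $\sum_m|B_{nm}|^2=1+\sum_m|A_{nm}|^2$.

The singularities of $P$ imply $p_l=O(l^{q-1})$ at fixed $\varphi$. Thus $|Q|=O(n^q)$, and both sides of the sum rule are $O(n^{2q})$. Since $2q<1$, the following rearrangement is absolutely convergent:
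$$X_s=\tfrac12\sum|A_{nm}|^2(\Delta_n+\Delta_m)^2-\tfrac12\sum|B_{nm}|^2(\Delta_n-\Delta_m)^2 .\tag{7.9}$$

*(2) Elimination of $B$.* The function $P$ satisfies $P'=p_1P/(1-2z\cos\varphi+z^2)$. Write $P'=p_1\sum b_nz^n$ and put $b_{-1}=0$. Apply $z\partial_z-z'\partial_{z'}$ to the first generating function in Eq. (3.10), and $z\partial_z+z'\partial_{z'}+1$ to the second. This gives
$$(n-m)B_{nm}=e^{2iq\varphi}p_1(b_{n-1}b_m-b_nb_{m-1}),\qquad NA_{nm}=p_1(b_nb_m^*-b_{n-1}b_{m-1}^*).\tag{7.10}$$
With $d_n=|b_n|^2-|b_{n-1}|^2=O(n^{2q})$, it follows that
$$(n-m)^2|B_{nm}|^2=N^2|A_{nm}|^2-|p_1|^2d_nd_m .$$

Our trial function obeys
$$\Delta_n-\Delta_m=\frac{m-n}\Omega\,\Delta_n\Delta_m,\qquad\Delta_n+\Delta_m=\Big(2+\frac N\Omega\Big)\Delta_n\Delta_m .$$
Equation (7.9) then becomes
$$X_s=2\sum|A_{nm}|^2\Delta_n^2\Delta_m^2\Big(1+\frac N\Omega\Big)+\frac{|p_1|^2}{2\Omega^2}\Big(\sum_nd_n\Delta_n^2\Big)^2 .$$
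The last term is nonnegative, and $\Delta_n\Delta_m\ge(1+N/2\Omega)^{-2}$. Hence
$$X_s\ge2\sum_{n,m}\frac{|A_{nm}|^2}{(1+N/2\Omega)^3}.\tag{7.11}$$

*(3) Comparison with the Born approximation.* Put $f=\ln P(z)-\ln P(z')$. The Möbius function in Eq. (3.9) maps the unit disc onto a half-plane whose boundary passes through the origin. Therefore $|{\rm Im}f|\le\pi q$, and
$$\tfrac12\big(|e^f-1|^2+|e^{-f}-1|^2\big)\ge4\sinh^2\frac{{\rm Re}f}2+4\sin^2\frac{{\rm Im}f}2\ge k_q|f|^2,$$
$$k_q=\Big(\frac{\sin(\pi q/2)}{\pi q/2}\Big)^2>\frac8{\pi^2}.$$

Divide by $|z-z'|^2$ and average over $|z|=|z'|=e^{-t/2}$. Interchanging $z$ and $z'$ shows that the two terms on the left contribute equally. The coefficient of $z^nz'^m$ in $f/(z-z')$ is $2iq\sin(N\varphi)/N$, and there are $N$ pairs $(n,m)$ for each $N$. Parseval's identity gives
$$\sum_{n,m}|A_{nm}|^2e^{-tN}\ge4uk_q\sum_{N\ge1}\frac{\sin^2N\varphi}{N}\,e^{-tN}\qquad(t>0).$$
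The weight in Eq. (7.11) is a positive superposition of these exponentials:
$$(1+N/2\Omega)^{-3}=\tfrac12\int_0^\infty t^2e^{-t}e^{-tN/2\Omega}\,dt .$$
Consequently
$$X_s\ge8uk_q\sum_{N\ge1}\frac{\sin^2N\varphi}{N(1+N/2\Omega)^3}.\tag{7.12}$$

It remains to integrate over $\varphi$ with the weight $s^{\alpha-3}=s^{-1-2u}$. For large $N$,
$$\int_0^\pi s^{-1-2u}\sin^2N\varphi\,d\varphi\simeq IN^{2u},\qquad I=2\int_0^\infty t^{-1-2u}\sin^2t\,dt .$$
As $\Omega\to\infty$, the sums over $N$ become Euler beta integrals:
$$\int s^{-1-2u}X_s\,d\varphi\ge8uk_qI\,(2\Omega)^{2u}\,{\rm B}(2u,3-2u)\,[1+o(1)],$$
$$\int s^{-1-2u}X_p\,d\varphi=4I\,\Omega^{2u}\,{\rm B}(1+2u,2-2u)\,[1+o(1)].$$
For $u<1/4$, the ratio of the two leading terms is
$$2\cdot4^u\,k_q\,(1-u)>\frac{12}{\pi^2}>1 .\tag{7.13}$$
The quadratic form is thus positive for large $\Omega$, and again $\mu(0)>0$.

### D. Transition temperature

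By Eq. (7.7), $R(y)$ is continuous and vanishes at $y=0$. By Eq. (6.4) it is unbounded. Hence $y_c=\inf\{y:\lambda R(y)>1\}$ is finite and positive, and $\lambda R(y_c)=1$.

For $\lambda'>\lambda$ we have $\lambda'R(y_c)>1$. By continuity, $y_c$ is strictly decreasing in $\lambda$.

Finally, $R(y)/y^\alpha$ tends to $\mu(0)/[4x\Gamma(\alpha)(1+g)]$ as $y\to0$, and this limit is positive. Therefore $y_c\to0$ as $\lambda\to\infty$, and the equation $\lambda R(y_c)=1$ fixes the rate. We have proved the following.

**For every $0<q<1$, the gap equation (6.1) with the kernel (7.1) has a finite, positive transition temperature. It increases strictly with $\lambda$, and**
$$\lim_{\lambda\to\infty}\frac{T_c}{\varepsilon\,\lambda^{1/\alpha}}=\frac1\pi\left[\frac{\mu(0)}{4x\,\Gamma(\alpha)(1+g)}\right]^{1/\alpha},\qquad\alpha=2(1-q^2),\quad0<\mu(0)<\infty .\tag{7.14}$$

By Eq. (4.3), the product $\lambda\varepsilon^\alpha$ does not depend on $\varepsilon$. When the level approaches the Fermi energy at fixed mixing amplitude, the mass diverges and
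$$T_c\to\frac1\pi\left[\frac{cgC_0\,\mu(0)}{4\rho\,(1+g)}\right]^{1/\alpha}>0 .\tag{7.15}$$
In the same limit, Eq. (1.1) vanishes as $\varepsilon^{1+\alpha}$.

## VIII. DISCUSSION

Within the model and approximations of PZ, a large mass does not suppress superconductivity. The Coulomb interaction reduces the ratio of attraction to mass enhancement below $2/3$, but the reduced attraction still overcomes the pair breaking when $\varepsilon\to0$. Section VII C shows that this remains true as $q\to0$, where the low-frequency ratio $r=2q^2/(1+2q^2)$ is arbitrarily small. Ordinary hybridization with any repulsive phase shift $\delta\ne\pi/2$ therefore leads to the same law as assisted hopping.

Equation (6.1) rests on approximations (a)–(d), which we have not proved for the lattice Hamiltonian. The following estimates of their range are based on power counting.

(i) *Thermal occupation.* For $c=1$, approximation (a) requires $T\ll\varepsilon$, so that few heavy orbitals are occupied. The monotonicity of Sec. VI already excludes a decrease of $T_c$ in this range. The limit (7.14) has $T_c\gg\varepsilon$ and requires $c\ll1$.

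(ii) *Higher orders in the mixing.* For $T_c\gg\varepsilon$, overlapping valence fluctuations give relative corrections of order $\rho T_c/c$. At fourth order there is also exchange scattering from occupied orbitals, at a rate of order $c\rho^3\tilde t^4$. As $\tilde t\to0$ this is negligible compared with $T_c$ if $\alpha>1/2$. For smaller $\alpha$ its smallness is a separate condition.

(iii) *Correlations between heavy sites.* The single-site treatment is exact for infinite coordination number [13]. In a real lattice, the indirect interaction between occupied orbitals must be small compared with $\max(\varepsilon,T)$. Otherwise charge order or a valence transition may intervene. Direct repulsion between the light electrons has also been omitted.

We have not treated the one-dimensional chain of Ref. [1], levels below the Fermi energy, or vertices with three unpaired channels. Nor have we treated the point $\delta=\pi/2$ when both components of the mixing are present. For the general model we have only lower bounds on $T_c$; the sharp law (7.14) is established for the $CuO_2$ kernel.
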